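\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[theorem]{Example}
\newtheorem{quest}[theorem]{Question}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

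\title{Characterizing convex amplituhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which amplituhedra are intersections of the Grassmannian with a convex set in Pl\"ucker space, answering a question of Mazzucchelli and Pratt. For every positive matrix $Z$, the amplituhedron $\A_{n,k,m}(Z)$ has this property if and only if $k=1$, $n=k+m$, or $m\in\{2,4\}$. In the physical case $m=4$, its interior is cut out by $O(n^4)$ linear inequalities, each coming from a positroid quotient of a uniform matroid. For even $m\geq 6$, convexity fails because of three short CW-arrows that lie far apart. We also prove that the canonical form of the $m=2$ amplituhedron has no zeros in the interior, for all $n$ and $k$. This is the case $m=2$ of the positivity conjecture of Arkani-Hamed, Hodges and Trnka.

\textbf{keywords:} amplituhedron, exterior cyclic polytope, extendable convexity, positroid quotients, CW-arrows, canonical forms
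\end{abstract}

\section{Introduction}

The amplituhedron $\A_{n,k,m}(Z)$ is the image of the totally nonnegative Grassmannian $\Gr_{\geq0}(k,n)$ in $\Gr(k,k+m)$ under an $n\times(k+m)$ matrix $Z$ with positive maximal minors. Arkani-Hamed and Trnka \cite{AT} introduced it to compute scattering amplitudes, for which the relevant case is $m=4$.

For $k=1$ the amplituhedron is a cyclic polytope. For $n=k+m$ it is a copy of $\Gr_{\geq0}(k,n)$, the intersection of a Grassmannian with a simplex. In both cases it is defined by inequalities that are linear in the Pl\"ucker coordinates. In general, the convex hull of the amplituhedron in Pl\"ucker space is a polytope, called the \emph{exterior cyclic polytope} \cite{MP}. The amplituhedron is \emph{extendably convex} if it equals the intersection of this polytope with the Grassmannian.

\begin{quest}[\cite{MP}]\label{q:main}
Which amplituhedra are extendably convex?
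\end{quest}

Mazzucchelli and Pratt \cite{MP} raised this question and gave a positive answer for $k=m=2$. To our knowledge, this and the two cases above were the only cases known to be extendably convex. For $m=2$ and $m=4$, the boundary of the amplituhedron lies in a union of hyperplane sections \cite{PSBW,RST,ELT}. However, the corresponding inequalities do not determine the amplituhedron by themselves. The description proposed in \cite{AHTT} supplements them with a count of sign changes, which is not a linear condition.

Our main result answers Question~\ref{q:main} completely. The answer does not depend on $Z$.

\begin{theorem}\label{thm:main}
Let $k,m\geq1$ and $n\geq k+m$, and let $Z$ be an $n\times(k+m)$ matrix with positive maximal minors. Then $\A_{n,k,m}(Z)$ is extendably convex if and only if $k=1$, $n=k+m$, or $m\in\{2,4\}$.
\end{theorem}

For $m\in\{2,4\}$ we prove more. A nonnegative $k$-plane in the column span of $Z$ realizes a positroid quotient of the uniform matroid $U_{k+m,n}$, and it defines a linear inequality that holds on the amplituhedron. We call this a \emph{valid Schubert inequality}.

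\begin{theorem}\label{thm:schubert}
For $m\in\{2,4\}$, the amplituhedron is cut out by its valid Schubert inequalities. Its interior is cut out by $O(n^{m/2+2})$ of them, taken as strict inequalities.
\end{theorem}

\begin{remark}\label{rmk:locality}
Our results parallel the work of Chen, Fei, Gao, Sun and Zhang \cite{CFGSZ} on positroid quotients of uniform matroids. They view a short CW-arrow as a local structure on the circle $[n]$. Their main insight is that several distant arrows, each harmless alone, can combine into an obstruction. They also find that local tests do suffice for a special class, the lattice path matroids. Theorem~\ref{thm:main} exhibits the same dichotomy. For $m\in\{2,4\}$, local inequalities suffice once we impose them along a chain of matrices. For even $m\geq6$, we build the obstruction from three distant arrows, which resemble the two arrows in \cite[Example 5.3]{CFGSZ}. The criterion of \cite{CFGSZ} itself enters only in Remark~\ref{rmk:quotient} and Example~\ref{eg:nine}.
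\end{remark}

There is a second notion of convexity for amplituhedra. Arkani-Hamed, Hodges and Trnka \cite{AHT} conjectured that the canonical form of the amplituhedron is positive in the interior. The paper \cite{ABL} calls this property \emph{positive convexity} and expects it for even $m$. For $m=2$ it was known when $k\leq2$ \cite{AHT}. Koefler, Pavlov and Sinn \cite{KPS2} recently proved that the $m=2$ amplituhedron is a positive geometry. We prove that it is positively convex.

\begin{theorem}\label{thm:positive}
For all $n$, $k$ and $Z$, the canonical form of $\A_{n,k,2}(Z)$ has neither poles nor zeros in the interior of $\A_{n,k,2}(Z)$.
\end{theorem}

The proof writes the form as the determinant of a positive definite quadratic form. It is specific to $m=2$, and we do not settle the positivity conjecture for $m=4$.

Section~\ref{sec:prelim} collects background on total positivity and amplituhedra. Section~\ref{sec:chains} proves Theorem~\ref{thm:schubert}. Section~\ref{sec:nonconvex} treats all other values of $m$ and completes the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:positive} is proved in Section~\ref{sec:positive}.

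\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and $d=k+m$. Points of a Grassmannian are row spans of matrices, and $\Delta_J(C)$ is the maximal minor of $C$ in the columns $J$.

\subsection{Total positivity}

An $n\times d$ matrix $Z$ is \emph{positive} if its maximal minors are positive. Its rows are $Z_1,\dots,Z_n\in\R^d$. A square matrix is \emph{totally positive} (resp.\ \emph{totally nonnegative}) if all its minors are positive (resp.\ nonnegative). For $x\in\R^n$, let $\var(x)$ be the number of sign changes of $x$, ignoring zeros.

\begin{prop}[{\cite{GK}; see also \cite{Karp}}]\label{prop:var}
Let $C\in\Gr_{\geq0}(k,n)$, and let $Z$ be a positive $n\times d$ matrix.
\begin{enumerate}[label=(\arabic*)]
\item Every $x\in C$ has $\var(x)\leq k-1$.
\item Every $x\in C^{\perp}$ without zero entries has $\var(x)\geq k$.
\item Every nonzero $\lambda\in\R^n$ with $\lambda Z=0$ has $\var(\lambda)\geq d$.
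\end{enumerate}
\end{prop}

Let $E_{i,j}$ denote a matrix unit, and let $\tau=\sum_{i<n}(E_{i,i+1}+E_{i+1,i})$. A \emph{row shift} is a matrix $\mathrm{Id}+tE_{i,j}$ with $t\geq0$ and $|i-j|=1$. Row shifts are totally nonnegative, and they send positive matrices to positive matrices. We use three standard facts.

\begin{prop}\label{prop:tp}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item The column span of a positive $n\times d$ matrix is spanned by the first $d$ columns of a totally positive $n\times n$ matrix \cite[Theorem 1.1]{BK}.
\item A totally positive $n\times n$ matrix is a product of $n(n-1)$ row shifts, followed on the right by a positive diagonal matrix \cite{FZ}.
\item The matrix $\exp(\eps\tau)$ is totally positive for every $\eps>0$ \cite{GK}.
\end{enumerate}
\end{prop}

\subsection{Amplituhedra and exterior cyclic polytopes}

Let $Z$ be positive. By Proposition~\ref{prop:var}, the matrix $CZ$ has rank $k$ for every $C\in\Gr_{\geq0}(k,n)$.

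\begin{defin}[\cite{AT}]
The \emph{amplituhedron} is the compact set
\[\A(Z)=\A_{n,k,m}(Z)=\{CZ: C\in\Gr_{\geq0}(k,n)\}\subseteq\Gr(k,d).\]
\end{defin}

A \emph{Pl\"ucker vector} of $Y\in\Gr(k,d)$ is the wedge product of a basis of $Y$. Once one is chosen, we denote it by $Y$ as well. For $J=\{j_1<\dots<j_k\}$, put $Z_J=Z_{j_1}\wedge\dots\wedge Z_{j_k}$.

\begin{defin}[\cite{MP}]
The \emph{exterior cyclic polytope} is the projectivization of
\[\cC(Z)=\cone\{Z_J: J\subseteq[n],\ |J|=k\}\subseteq\textstyle\bigwedge^k\R^d.\]
Let $\hA(Z)$ be the set of $Y\in\Gr(k,d)$ that have a Pl\"ucker vector in $\cC(Z)$. The amplituhedron is \emph{extendably convex} if $\A(Z)=\hA(Z)$.
\end{defin}

The plane $CZ$ has Pl\"ucker vector $\sum_J\Delta_J(C)Z_J$, so $\A(Z)\subseteq\hA(Z)$. Each $Z_J$ represents a point of $\A(Z)$, so the exterior cyclic polytope is the convex hull of $\A(Z)$. None of these notions is affected by rescaling the rows of $Z$ by positive numbers or by changing the basis of $\R^d$.

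\subsection{Schubert inequalities and positroid quotients}

Let $v_1,\dots,v_k$ be independent linear functionals on $\R^d$. Then $V=v_1\wedge\dots\wedge v_k$ is a linear functional on $\bigwedge^k\R^d$, given by $V(y_1\wedge\dots\wedge y_k)=\det(v_a(y_b))$. We call it a \emph{Schubert functional}.

\begin{defin}
A Schubert functional $V$ is \emph{valid} for $Z$ if $V(Z_J)\geq0$ for all $J$. We write $\A^*(Z)$ for the set of valid Schubert functionals.
\end{defin}

\begin{remark}\label{rmk:quotient}
Validity says that the $k\times n$ matrix $(v_a(Z_i))$ has nonnegative maximal minors. The rows of this matrix lie in the column span of $Z$, so its matroid is a positroid quotient of $U_{d,n}$. Such quotients are described by \emph{CW-arrows} \cite{OX}. The arrow starting at $i$ is the shortest cyclic interval $[i,j]$ such that $i$ is spanned by the later elements of the interval; a coloop has arrow $[n]$. By \cite[Theorem 1.2]{CFGSZ}, a positroid of rank $p-r$ is a quotient of $U_{p,n}$, where $p<n$, exactly when any $r+1$ of its arrows cover at least $p+1$ elements.
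\end{remark}

\begin{lemma}\label{lem:basic}
Let $V$ be a Schubert functional.
\begin{enumerate}[label=(\arabic*)]
\item Suppose that $Z=gZ'$, where $Z'$ has rank $d$ and all $k\times k$ minors of $g$ are nonnegative. If $V$ is valid for $Z'$, then it is valid for $Z$. If these minors are positive, then moreover $V(Z_J)>0$ for all $J$.
\item Suppose that $V(Y)=0$ for a Pl\"ucker vector $Y$. Then $V'(Y)<0$ for some Schubert functionals $V'$ arbitrarily close to $V$, and $V(Y')<0$ for some Pl\"ucker vectors $Y'$ arbitrarily close to $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the Cauchy--Binet formula and the fact that the vectors $Z'_J$ span $\bigwedge^k\R^d$. For (2), every small perturbation of the matrix $(v_a(y_b))$ can be achieved by moving only the $v_a$, or only the $y_b$. Every singular matrix is a limit of matrices with negative determinant.
\end{proof}

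Now let $m$ be even. A \emph{Gale set} is a union $I=\{i_1<\dots<i_m\}$ of $m/2$ disjoint pairs of cyclically adjacent elements of $[n]$. The sign of $\det(Z_J,Z_{i_1},\dots,Z_{i_m})$ is the same for all $J$ disjoint from $I$. It is $+$ if $I$ splits into pairs $\{i,i+1\}$ with $i<n$, and $(-1)^k$ if the pair $\{n,1\}$ is needed. With this sign,
\[V_I^Z(Y)=\pm\det(Y,Z_{i_1},\dots,Z_{i_m})\]
is a valid Schubert functional. We call it a \emph{local functional} of $Z$. The following is our only input that is special to $m=2$ and $m=4$. Both cases are recalled in \cite[Section 2]{KPS1}.

\begin{theorem}[{\cite{PSBW} and \cite[Proposition 3.1]{RST} for $m=2$; \cite[Corollary 8.8]{ELT} for $m=4$}]\label{thm:boundary}
Let $m\in\{2,4\}$, and let $Z$ be positive. At every point of the topological boundary of $\A(Z)$, some local functional of $Z$ vanishes.
\end{theorem}

\section{Row shifts and Schubert inequalities}\label{sec:chains}

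This section proves Theorem~\ref{thm:schubert}. We connect $Z$ by row shifts to a matrix whose amplituhedron contains a large copy of $\Gr_{\geq0}(k,d)$. The amplituhedra shrink along this chain, and a point can leave them only where a local functional vanishes. Flows by totally positive matrices have been used before to study the topology of amplituhedra; see \cite{GKL}.

\subsection{A chain of positive matrices}

\begin{lemma}\label{lem:chain}
Let $Z$ be positive and $N=n(n-1)$. There are positive matrices $Z^{(0)},\dots,Z^{(N)}=Z$ with the following properties.
\begin{enumerate}[label=(\arabic*)]
\item Each $Z^{(r+1)}$ is obtained from $Z^{(r)}$ by a row shift.
\item If $B$ consists of the first $d$ rows of $Z^{(0)}$, then all $k\times k$ minors of $ZB^{-1}$ are positive.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ consist of the first $d$ columns of the $n\times n$ identity matrix. By Proposition~\ref{prop:tp}(1), we may change the basis of $\R^d$ so that $Z=gE$ with $g$ totally positive. Put $Z^{(0)}=\exp(\eps\tau)E$, which is positive for $\eps>0$. Then $Z=hZ^{(0)}$ with $h=g\exp(-\eps\tau)$.

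As $\eps\to0$, we have $h\to g$ and $ZB^{-1}\to gE$. So for small $\eps$, the matrix $h$ is totally positive and (2) holds. Factor $h$ as in Proposition~\ref{prop:tp}(2), and absorb the diagonal factor into $Z^{(0)}$. This preserves (2) and gives (1).
\end{proof}

The next lemma shows that local functionals control membership across a single row shift.

\begin{lemma}\label{lem:step}
Let $m\in\{2,4\}$, let $Z'$ be positive, and let $Z''=(\mathrm{Id}+tE_{i,j})Z'$ be obtained by a row shift. Suppose that all local functionals of $Z'$ and of $Z''$ are positive on the same Pl\"ucker vector of $Y$. If $Y\in\A(Z')$, then $Y\in\A(Z'')$.
\end{lemma}

\begin{proof}
For $s\in[0,t]$, put $Z(s)=(\mathrm{Id}+sE_{i,j})Z'$. This is a positive matrix. Only its $i$-th row depends on $s$, so each $V_I^{Z(s)}(Y)$ is an affine function of $s$. It is positive at both endpoints, hence on all of $[0,t]$.

By compactness, $Y$ has a connected open neighborhood $O$ on which no local functional of any $Z(s)$ vanishes. By Theorem~\ref{thm:boundary}, for each $s$ the set $O$ is either contained in $\A(Z(s))$ or disjoint from it.

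Let $S=\{s\in[0,t]:Y\in\A(Z(s))\}$. This set contains $0$. It is closed because $\Gr_{\geq0}(k,n)$ is compact. To see that it is open, suppose that $Y=CZ(s)$. For $s'$ near $s$ we have $CZ(s')\in O$. Thus $O$ meets $\A(Z(s'))$, and so $Y\in O\subseteq\A(Z(s'))$. Therefore $S=[0,t]$.
\end{proof}

\subsection{Cutting out the amplituhedron}

Fix a chain as in Lemma~\ref{lem:chain}. Let $\cV(Z)$ consist of
\begin{itemize}
\item the local functionals of $Z^{(0)},\dots,Z^{(N)}$, and
\item the $\binom dk$ Pl\"ucker coordinates with respect to the rows of $B$.
\end{itemize}
By Lemma~\ref{lem:basic}(1), all of these are valid for $Z$. Their number is at most $(N+1)\binom{n}{m/2}+\binom{d}{m}$, which is $O(n^{m/2+2})$ for $m\in\{2,4\}$.

\begin{theorem}[Formal statement of Theorem~\ref{thm:schubert}]\label{thm:schubert-formal}
Let $m\in\{2,4\}$, let $Z$ be positive, and let $Y\in\Gr(k,d)$.
\begin{enumerate}[label=(\arabic*)]
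\item $Y$ lies in the interior of $\A(Z)$ if and only if it has a Pl\"ucker vector with $V(Y)>0$ for all $V\in\cV(Z)$.
\item $Y$ lies in $\A(Z)$ if and only if it has a Pl\"ucker vector with $V(Y)\geq0$ for all $V\in\A^*(Z)$.
\end{enumerate}
In particular, $\A(Z)=\hA(Z)$.
\end{theorem}

\begin{proof}
\textbf{Part (1), the ``if'' direction:} the Pl\"ucker coordinates of $Y$ with respect to $B$ are positive. So $Y=CZ^{(0)}$ for a nonnegative $C$ supported on the first $d$ columns. Applying Lemma~\ref{lem:step} along the chain gives $Y\in\A(Z)$. The hypothesis is an open condition on $Y$, so $Y$ is an interior point.

\textbf{Part (1), the ``only if'' direction:} choose the Pl\"ucker vector of $Y$ in $\cC(Z)$. The cone $\cC(Z)$ is closed, and it is pointed by Lemma~\ref{lem:chain}(2). So $-Y'\notin\cC(Z)$ for Pl\"ucker vectors $Y'$ near $Y$. These vectors represent points of $\A(Z)$, so they lie in $\cC(Z)$. By Lemma~\ref{lem:basic}(2), no valid functional vanishes at $Y$.

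\textbf{Part (2):} the ``only if'' direction follows from $\A(Z)\subseteq\hA(Z)$. Conversely, assume that $V(Y)\geq0$ for all $V\in\A^*(Z)$. For small $\eps>0$, the matrix $Z^\eps=\exp(-\eps\tau)Z$ is positive. Let $V\in\cV(Z^\eps)$. Since $Z=\exp(\eps\tau)Z^\eps$, Lemma~\ref{lem:basic}(1) gives $V(Z_J)>0$ for all $J$. Hence every Schubert functional near $V$ is valid for $Z$, and Lemma~\ref{lem:basic}(2) gives $V(Y)>0$.

By part (1), $Y\in\A(Z^\eps)$. Letting $\eps\to0$ and using the compactness of $\Gr_{\geq0}(k,n)$, we obtain $Y\in\A(Z)$.

Finally, every point of $\hA(Z)$ satisfies the inequalities in (2).
\end{proof}

\section{Non-convex amplituhedra}\label{sec:nonconvex}

We now show that $\A(Z)\neq\hA(Z)$ whenever $k\geq2$, $n>k+m$ and $m\notin\{2,4\}$. Section~\ref{sec:preparations} reduces the problem to $k=2$ and gives a way to produce points of $\hA(Z)$. The two subsections after it treat even and odd $m$.

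\subsection{Preparations}\label{sec:preparations}

Let $Z'$ be the $(n-1)\times(d-1)$ matrix whose rows are the images of $Z_1,\dots,Z_{n-1}$ in $\R^d/\R Z_n$. It is positive in a suitable basis.

\begin{lemma}\label{lem:reduce}
Let $k\geq2$. If $\A_{n,k,m}(Z)$ is extendably convex, then so is $\A_{n-1,k-1,m}(Z')$.
\end{lemma}

\begin{proof}
Let $Y'\in\hA(Z')$ have Pl\"ucker vector $\sum_J p_JZ'_J$ with $p_J\geq0$. Its preimage $Y\subset\R^d$ has Pl\"ucker vector $\sum_Jp_JZ_J\wedge Z_n\in\cC(Z)$. By hypothesis, $Y=CZ$ for some $C\in\Gr_{\geq0}(k,n)$.

Since $Z_n\in Y$, there is $x\in C$ with $(x-e_n)Z=0$. If $x\neq e_n$, then Proposition~\ref{prop:var}(3) gives $\var(x)\geq d-1\geq k$, contradicting Proposition~\ref{prop:var}(1). So $C=C'\oplus\R e_n$ with $C'\subset\R^{n-1}$. The minors of $C'$ are the minors of $C$ that use column $n$, so $C'$ is nonnegative, and $C'Z'=Y'$.
\end{proof}

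From now until the proof of Theorem~\ref{thm:main}, we take $k=2$ and $n\geq m+3$. We regard a point of $\Gr(2,n)$ as a list of columns $c_1,\dots,c_n\in\R^2$. Then $CZ=\sum_ic_iZ_i$, where each summand is a column times a row.

Let $H\subset[n]$ with $2\leq|H|\leq m$, and put $T=[n]\setminus H$. Choose a complement $F$ of $\spn\{Z_a:a\in H\}$ in $\R^d$, and let $\bar Z_b$ be the projection of $Z_b$ to $F$. For $a\in H$, define the full-dimensional cone
\[K_a=\cone\{\sgn(b-a)\,\bar Z_b: b\in T\}\subseteq F.\]
If $X$ is a matrix with two rows $x_1,x_2\in F$ and $c=(c^1,c^2)^{\mathsf T}$, put $X[c]=c^1x_2-c^2x_1$. Note that $X[c]=\det(c,c')f$ when $X=c'f$ for a column $c'$ and a row $f\in F$.

\begin{lemma}\label{lem:lift}
Let $c_a\in\R^2$, for $a\in H$, satisfy $\det(c_a,c_{a'})>0$ whenever $a<a'$. Suppose that
\begin{enumerate}[label=(\arabic*)]
\item $X[c_a]$ lies in the interior of $K_a$ for every $a\in H$, and
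\item $x_1\wedge x_2\in\cone\{\bar Z_b\wedge\bar Z_{b'}: b<b'\text{ in }T\}$.
\end{enumerate}
Then for all small $\eps>0$, the row span of $Y_\eps=\sum_{a\in H}c_aZ_a+\eps X$ lies in $\hA(Z)$.
\end{lemma}

\begin{proof}
The wedge product of the rows of $Y_\eps$ is
\[\sum_{a<a'}\det(c_a,c_{a'})\,Z_a\wedge Z_{a'}+\eps\sum_{a\in H}Z_a\wedge X[c_a]+\eps^2x_1\wedge x_2.\]
We remove its terms from right to left by subtracting elements of $\cC(Z)$.

By (2), we can write $x_1\wedge x_2=\sum p_{bb'}\bar Z_b\wedge\bar Z_{b'}$ with $p_{bb'}\geq0$. Subtract $\eps^2\sum p_{bb'}Z_b\wedge Z_{b'}$. This cancels the last term. It changes the first sum by $O(\eps^2)$, and it turns the second sum into $\sum_aZ_a\wedge f_a$ with $f_a=\eps X[c_a]+O(\eps^2)\in F$.

By (1), $f_a\in K_a$ for small $\eps$. So $f_a=\sum_{b\in T}p_{ab}\sgn(b-a)\bar Z_b$ with $p_{ab}\geq0$, and we may take $p_{ab}=O(\eps)$ because $K_a$ is polyhedral. Subtract $\sum p_{ab}\sgn(b-a)Z_a\wedge Z_b$, which lies in $\cC(Z)$. What remains is
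\[\sum_{a<a'}\bigl(\det(c_a,c_{a'})+O(\eps)\bigr)Z_a\wedge Z_{a'},\]
and this lies in $\cC(Z)$ for small $\eps$.
\end{proof}

\subsection{Three distant arrows}

The smallest case already shows how the obstruction arises.

\begin{eg}\label{eg:nine}
Let $n=9$ and $m=6$. Consider a nonnegative $C$ of rank $2$ whose parallel classes are $12,\,3,\,45,\,6,\,78,\,9$. Its shortest CW-arrows are $12$, $45$ and $78$. Any two of its arrows cover at least four elements. By the criterion in Remark~\ref{rmk:quotient}, its positroid is a quotient of $U_{3,9}$, so any three columns of $C$ span $\R^2$. Consequently, no local functional vanishes at $CZ$.

The three short arrows nevertheless act together. Rescale the rows of $Z$ so that $\sum_i(-1)^iZ_i=0$. The matrices with the same image as $C$ have columns $c_i+(-1)^iv$, where $v\in\R^2$. Their minors on the three short arrows are
\[\det(c_1+c_2,v),\qquad-\det(c_4+c_5,v),\qquad\det(c_7+c_8,v).\]
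Any two of these can be made positive at once. But $c_4+c_5$ is a positive combination of $c_1+c_2$ and $c_7+c_8$, so all three are nonnegative only when $v=0$.
\end{eg}

The next proof carries this three-term dependence over to all $n$ and $Z$. In Example~\ref{eg:nine}, it would use $T=\{2,5,8\}$, and the pairs $\{a_j,b_j\}$ below would be the three short arrows.

\begin{prop}\label{prop:even}
If $m\geq6$ is even, then $\A_{n,2,m}(Z)\neq\hA_{n,2,m}(Z)$.
\end{prop}

\begin{proof}
Split $[n]$ into seven nonempty consecutive intervals
\[\{1\},\quad T_1,\quad H_1,\quad T_2,\quad H_2,\quad T_3,\quad\{n\},\qquad\text{with }|H_1|=2\text{ and }|H_2|=m-4.\]
Put $T=T_1\cup T_2\cup T_3$ and $H=[n]\setminus T$. Then $|H|=m$ and $\dim F=2$. Let $a_j$ and $a_j^+$ be the elements of $H$ immediately before and after $T_j$, and let $b_j=\max T_j$.

Any two elements of $T$ are separated by an even number of elements of $H$. So we can identify $F$ with $\R^2$ in such a way that $\det(\bar Z_b,\bar Z_{b'})>0$ for all $b<b'$ in $T$. Write $u(\theta)=(\cos\theta,\sin\theta)^{\mathsf T}$. Then $\bar Z_b$ is a positive multiple of $u(s_b)^{\mathsf T}$, where the angles $s_b$ increase with $b$ and span an interval of length less than $\pi$. Put $\theta_j=s_{b_j}$.

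Choose increasing angles $t_a$, for $a\in H$, such that
\[t_{a_j}=\theta_j\quad(j=1,2,3),\qquad t_n<s_{\min T}+\pi.\]
Let $c_a=u(t_a)$. Then $\det(c_a,c_{a'})>0$ for $a<a'$. Let $C_0$ be the nonnegative matrix with these columns on $H$ and zero columns on $T$. For $\delta>0$, define
\[X=\sum_{j=1}^3u(\theta_j)u(\theta_j)^{\mathsf T}+\delta\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad Y_\eps=C_0Z+\eps X.\]

\textbf{Step 1: $Y_\eps\in\hA(Z)$.} At $\delta=0$ we have
\[X[c_a]=\sum_{j=1}^3\sin(\theta_j-t_a)\,u(\theta_j)^{\mathsf T}.\]
The $j$-th coefficient vanishes if $a=a_j$, and otherwise has the sign of $b_j-a$. So $X[c_a]$ is a nonnegative combination of generators of $K_a$, in which at least two independent generators have positive coefficients. It therefore lies in the interior of $K_a$. Also $\det X>0$ at $\delta=0$.

Fix $\delta>0$ small enough that both statements persist. Lemma~\ref{lem:lift} then gives $Y_\eps\in\hA(Z)$ for small $\eps$.

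\textbf{Step 2: $C_0$ is the only nonnegative preimage of $Y_0$.} Suppose that $C$ represents a point of $\Gr_{\geq0}(2,n)$ and that $CZ=C_0Z$ as matrices. A row $\lambda$ of $C-C_0$ satisfies $\lambda Z=0$. On $T$ it agrees with a row of $C$, so it changes sign at most once there.

Inserting an entry at either end of a sequence adds at most one sign change. Inserting two adjacent entries anywhere adds at most two. Hence $\var(\lambda)\leq1+m<d$, and $\lambda=0$ by Proposition~\ref{prop:var}(3).

\textbf{Step 3: a separating functional.} For $\eta>0$, define a linear functional on $2\times2$ matrices by
\[\varphi(M)=(M_{21}-M_{12})\cos\eta+(M_{11}+M_{22})\sin\eta.\]
It satisfies
\[\varphi\bigl(u(t)u(s)^{\mathsf T}\bigr)=\sin(t-s+\eta),\qquad\varphi(X)=-2\delta\cos\eta+3\sin\eta.\]
If $b\in T_j$ and $a\in\{a_j,a_j^+\}$, then $s_b\leq\theta_j\leq t_a$, and so $0\leq t_a-s_b<\pi$. Thus we can fix a small $\eta$ for which
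\begin{equation}\label{eq:separate}
\varphi(X)<0,\qquad\varphi(c_a\bar Z_b)>0\quad\text{for all }j,\ b\in T_j,\ a\in\{a_j,a_j^+\}.
\end{equation}

\textbf{Step 4: $Y_\eps\notin\A(Z)$.} Suppose that $Y_\eps\in\A(Z)$ along a sequence $\eps\to0$. Choose matrices $C^\eps$ representing nonnegative planes, with $C^\eps Z=Y_\eps$. By compactness and Step 2, these planes converge to the row span of $C_0$. Since $Z$ is injective on that plane and $C^\eps Z\to C_0Z$, the matrices $C^\eps$ converge to $C_0$. In particular, for small $\eps$ their minors are nonnegative rather than nonpositive.

For $b\in T_j$, it follows that $c_b^\eps$ is a nonnegative combination of $c^\eps_{a_j}$ and $c^\eps_{a_j^+}$. By \eqref{eq:separate} and the convergence, $\varphi(c_b^\eps\bar Z_b)\geq0$ for all $b\in T$ once $\eps$ is small. On the other hand, projecting $C^\eps Z=Y_\eps$ to $F$ gives
\[\sum_{b\in T}c_b^\eps\bar Z_b=\eps X.\]
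Applying $\varphi$ to this equation contradicts $\varphi(X)<0$.
\end{proof}

\subsection{The case of odd \texorpdfstring{$m$}{m}}

Every $C\in\Gr_{\geq0}(2,n)$ contains a nonzero vector with nonnegative entries. Indeed, if $c_i$ is the first nonzero column, then $(\det(c_i,c_j))_{j\in[n]}$ is such a vector. This fact supplies the obstruction for odd $m$.

\begin{prop}\label{prop:odd}
If $m$ is odd, then $\A_{n,2,m}(Z)\neq\hA_{n,2,m}(Z)$.
\end{prop}

\begin{proof}
Let $H$ be an interval of $m-1$ elements containing neither $1$ nor $n$, and put $T=[n]\setminus H$. For $m=1$ this means $H=\emptyset$ and $F=\R^d$. In all cases $\dim F=3$ and $|T|\geq4$. Since $|H|$ is even, the vectors $\bar Z_b$ form a positive matrix in a suitable basis of $F$.

Let $b_1<b_2$ be the first two elements of $T$, and let $b_3<b_4$ be the last two. Define
\[\beta=\bar Z_{b_1}\wedge\bar Z_{b_2}+\bar Z_{b_3}\wedge\bar Z_{b_4},\qquad\psi(f)=\det(\beta,f)\quad\text{for }f\in F.\]
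Each summand of $\beta$ contributes a nonnegative amount to $\psi(\bar Z_b)$, and the two contributions never vanish together. Hence $\psi(\bar Z_b)>0$ for all $b\in T$. As $\dim F=3$, the bivector $\beta$ is a Pl\"ucker vector of the plane $\ker\psi$.

\textbf{Case 1: $m=1$.} Put $Y=\ker\psi$. Its Pl\"ucker vector $\beta$ lies in $\cC(Z)$.

\textbf{Case 2: $m\geq3$.} All the cones $K_a$ equal a single cone $K$. The functional $\psi$ takes both signs on its generators, because $T$ has elements on both sides of $H$. So $\ker\psi$ meets the interior of $K$. Choose independent vectors $p,q$ in this intersection, ordered so that $p\wedge q$ is a positive multiple of $\beta$.

Put $x_1=-q$, $x_2=p$ and $c_a=(1,a)^{\mathsf T}$. Then $x_1\wedge x_2=p\wedge q$, and $X[c_a]=p+aq$ lies in the interior of $K$. By Lemma~\ref{lem:lift}, the plane $Y=Y_\eps$ lies in $\hA(Z)$ for small $\eps$.

In both cases, $Y\in\hA(Z)$ and the projection to $F$ maps $Y$ isomorphically onto $\ker\psi$. Suppose that $Y=CZ$ with $C$ nonnegative, and let $x\in C$ be nonzero with nonnegative entries. Then $\sum_{b\in T}x_b\psi(\bar Z_b)=0$, so $x$ vanishes on $T$. Hence the vector $xZ\in Y$ projects to zero in $F$, and so $xZ=0$. This is impossible, since $CZ$ has rank $2$.
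\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{The ``if'' direction:} for $k=1$, the amplituhedron is the polytope itself. For $n=d$, the matrix $Z$ is invertible, and both $\A(Z)$ and $\hA(Z)$ are the image of $\Gr_{\geq0}(k,d)$. For $m\in\{2,4\}$, apply Theorem~\ref{thm:schubert-formal}.

\textbf{The ``only if'' direction:} suppose that $\A(Z)$ is extendably convex, with $k\geq2$, $n>k+m$ and $m\notin\{2,4\}$. Applying Lemma~\ref{lem:reduce} $k-2$ times gives an extendably convex amplituhedron with parameters $(n-k+2,2,m)$. Here $n-k+2\geq m+3$, so this contradicts Proposition~\ref{prop:even} or Proposition~\ref{prop:odd}.
\end{proof}

\section{Positivity of the \texorpdfstring{$m=2$}{m=2} canonical form}\label{sec:positive}

In this section $m=2$. We first express the canonical form as a determinant, and then show that the underlying quadratic form is positive definite.

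\subsection{The canonical form as a determinant}

Fix $Y$ in the interior of $\A(Z)$, with Pl\"ucker vector $y_1\wedge\dots\wedge y_k\in\cC(Z)$. Complete $y_1,\dots,y_k$ to a positively oriented basis of $\R^{k+2}$, and identify the span of the two new vectors with $\R^2$. Write
\[Z_i=\sum_{a=1}^kw^{a}_i\,y_a+z_i,\qquad z_i\in\R^2,\qquad\br{i,j}=\det(z_i,z_j).\]
The brackets $\br{i,j}$ are a common positive multiple of the determinants $\det(Y,Z_i,Z_j)$.

Let $W\subseteq\R^n$ be the column span of $Z$. Let $W_0\subset W$ be the plane of vectors $(\det(P,z_i))_{i\in[n]}$ with $P\in\R^2$. Then $w^1,\dots,w^k$ span a complement of $W_0$ in $W$.

We extend all sequences indexed by $[n]$ using the rule $x_{i+n}=(-1)^{k-1}x_i$. By Theorem~\ref{thm:schubert-formal}(1), the local functionals are positive at $Y$. In the present notation, this says
\begin{equation}\label{eq:local}
\br{i,i+1}>0\qquad\text{for all }i.
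\end{equation}

The canonical form is given by the following standard expression \cite{AHTT,ABL}, up to an overall sign:
\begin{equation}\label{eq:omega}
\Omega=\sum_{2\leq i_1<\dots<i_k\leq n-1}\omega_{i_1}\wedge\dots\wedge\omega_{i_k},\qquad
\omega_i=\dlog\frac{\br{i+1,1}}{\br{i,i+1}}\wedge\dlog\frac{\br{1,i}}{\br{i,i+1}}.
\end{equation}
Its terms are the forms of the tiles in the tiling established in \cite{BH}; see also \cite{PSBW}. Near $Y$ we use the coordinates $\xi_1,\dots,\xi_k\in\R^2$ of the plane spanned by the vectors $y_a+\xi_a$. In these coordinates, $z_i$ is replaced by $z_i-\sum_aw_i^a\xi_a$.

\begin{defin}
For $w\in\R^n$, put
\[\mu_i(w)=\frac{w_{i-1}}{\br{i-1,i}}+\frac{w_{i+1}}{\br{i,i+1}}-\frac{\br{i-1,i+1}\,w_i}{\br{i-1,i}\br{i,i+1}}.\]
Define the symmetric bilinear form $Q(w,w')=\sum_{i=1}^nw'_i\,\mu_i(w)$, and write $Q(w)=Q(w,w)$.
\end{defin}

\begin{lemma}\label{lem:det}
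The form $\Omega$ is regular at $Y$, and its value there is
\[\det\bigl(Q(w^a,w^b)\bigr)_{a,b\in[k]}\ \bigwedge_{a=1}^k\mathrm d\xi_a^1\wedge\mathrm d\xi_a^2.\]
\end{lemma}

\begin{proof}
By \eqref{eq:local}, the displayed expression is regular on the interior of $\A(Z)$. So it suffices to prove the identity when all $\br{1,i}$ with $2\leq i\leq n$ are nonzero.

Fix $i$, and put $(\gamma_1,\gamma_2,\gamma_3)=(\br{i,i+1},\br{i+1,1},\br{1,i})$. Define
\[D_i=\gamma_1\gamma_2\gamma_3,\qquad L_i(w)=\gamma_1w_1+\gamma_2w_i+\gamma_3w_{i+1}.\]
Differentiating the relation $\gamma_1z_1+\gamma_2z_i+\gamma_3z_{i+1}=0$ gives
\[\zeta_i:=z_1\,\mathrm d\gamma_1+z_i\,\mathrm d\gamma_2+z_{i+1}\,\mathrm d\gamma_3=\sum_aL_i(w^a)\,\mathrm d\xi_a.\]
The wedge product of the two components of $\zeta_i$ is
\[\gamma_1\,\mathrm d\gamma_2\wedge\mathrm d\gamma_3+\gamma_2\,\mathrm d\gamma_3\wedge\mathrm d\gamma_1+\gamma_3\,\mathrm d\gamma_1\wedge\mathrm d\gamma_2=D_i\,\omega_i.\]
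Hence the coefficient of $\bigwedge_a\mathrm d\xi_a^1\wedge\mathrm d\xi_a^2$ in \eqref{eq:omega} is
\[\sum_{i_1<\dots<i_k}\frac{\det\bigl(L_{i_b}(w^a)\bigr)^2}{D_{i_1}\cdots D_{i_k}}
=\det\Bigl(\sum_{i=2}^{n-1}\frac{L_i(w^a)L_i(w^b)}{D_i}\Bigr)_{a,b},\]
by the Cauchy--Binet formula.

It remains to show that $\sum_iL_i(w)^2/D_i=Q(w)$. The $i$-th summand is the sum of
\[\frac{2w_pw_q}{\br{p,q}}+\frac{\br{r,p}\,w_q^2}{\br{p,q}\br{q,r}}\]
over the three cyclic rotations $(p,q,r)$ of $(1,i,i+1)$. These triangles triangulate the $n$-gon. The mixed terms on each diagonal occur twice with opposite signs, so they cancel. The coefficients of $w_q^2$ telescope by the three-term Pl\"ucker relation
\[\frac{\br{r,p}}{\br{p,q}\br{q,r}}+\frac{\br{s,r}}{\br{r,q}\br{q,s}}=\frac{\br{s,p}}{\br{p,q}\br{q,s}}.\]
The remaining terms are those of $Q(w)$. The sign $(-1)^{k-1}$ in the extension rule does not affect them, since each term is unchanged when a pair $(z_p,w_p)$ is negated.
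\end{proof}

\subsection{Counting sign changes}

For $x\in\R^n$ without zero entries, let $\sigma(x)$ be the number of sign changes in $(x_1,\dots,x_n,x_{n+1})$. It has the parity of $k+1$, and it equals $\var(x)$ or $\var(x)+1$. Proposition~\ref{prop:var} gives two facts about such vectors.
\begin{itemize}
\item If $x$ lies in the column span of a positive $n\times(k+2)$ matrix, then $\var(x)\leq k+1$. Hence $\sigma(x)\leq k+1$.
\item If $x\in W_0$, then $x\in C^\perp$ for any nonnegative $C$ with $CZ=Y$, so $\var(x)\geq k$. Hence $\sigma(x)=k+1$.
\end{itemize}

The next lemma interprets $Q$ as the area form on polygons with prescribed edge directions, as in \cite{BG}. The index formula in its proof is a discrete version of Martinez-Maure's formula for hedgehogs \cite{MM}.

\begin{lemma}\label{lem:area}
For $w\in\R^n$ and $P\in\R^2$, put $x(P)_i=w_i+\det(P,z_i)$. Then
\[Q(w)=\int_{\R^2}\bigl(k+1-\sigma(x(P))\bigr)\,\mathrm dP.\]
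Moreover, all $\mu_i(w)$ vanish if and only if $w\in W_0$.
\end{lemma}

\begin{proof}
Write $\mu_i=\mu_i(w)$, and let $\ell_i$ be the line on which $x(P)_i=0$. By \eqref{eq:local}, the lines $\ell_i$ and $\ell_{i+1}$ meet in a single point
\[P_i=\frac{w_iz_{i+1}-w_{i+1}z_i}{\br{i,i+1}}.\]
These points form a closed polygon, since $P_{i+n}=P_i$. A direct computation gives
\[P_i-P_{i-1}=-\mu_iz_i,\qquad\det(P_{i-1},P_i)=\mu_iw_i.\]
The first identity shows that all $\mu_i$ vanish exactly when the lines $\ell_i$ have a common point, that is, when $w\in W_0$. The second shows that $Q(w)$ is twice the signed area of the polygon. So $Q(w)=2\int\iota(P)\,\mathrm dP$, where $\iota(P)$ is the winding number of the polygon around $P$.

We claim that $2\iota(P)+\sigma(x(P))$ is constant off the lines $\ell_i$. Consider crossing $\ell_i$ at a generic point $P=P_{i-1}-tz_i$. There we have
\[x(P)_{i-1}=t\br{i-1,i},\qquad x(P)_{i+1}=(\mu_i-t)\br{i,i+1}.\]

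\textbf{Case 1:} $t$ is not between $0$ and $\mu_i$. The two displayed entries have opposite signs, so changing the sign of $x(P)_i$ does not change $\sigma$. The point $P$ is off the edge from $P_{i-1}$ to $P_i$, so this edge does not change $\iota$.

\textbf{Case 2:} $t$ is between $0$ and $\mu_i$. Both displayed entries have the sign of $\mu_i$. So $\sigma$ is smaller by $2$ on the side where $\mu_i\,x(P)_i>0$. This is the left side of the directed edge from $P_{i-1}$ to $P_i$, on which $\iota$ is larger by $1$.

If several of the lines coincide, then their indices are pairwise non-adjacent, and their contributions add. This proves the claim. Far away in a generic direction, $\iota(P)=0$ and $x(P)$ has the signs of a vector in $W_0$. The constant is therefore $k+1$.
\end{proof}

\begin{theorem}[Formal statement of Theorem~\ref{thm:positive}]
Let $Y$ lie in the interior of $\A_{n,k,2}(Z)$. Then $Q(w)>0$ for all $w\in W\setminus W_0$. Consequently, the form $\Omega$ in \eqref{eq:omega} is regular and nonzero at $Y$.
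\end{theorem}

\begin{proof}
If $w\in W$, then $x(P)\in W$ for every $P$. So the integrand in Lemma~\ref{lem:area} is nonnegative, and $Q(w)\geq0$. The same argument applies to the column span of any positive $n\times(k+2)$ matrix, provided that this span contains $W_0$.

Suppose that $Q(w)=0$ for some $w\in W\setminus W_0$. By Lemma~\ref{lem:area}, the vector $\mu=(\mu_i(w))_{i\in[n]}$ is nonzero. For small $\eps>0$, the vector $w'=w-\eps\mu$ satisfies
\[Q(w')=-2\eps\|\mu\|^2+O(\eps^2)<0.\]
Choose a basis of $W$ containing $w$ and a basis of $W_0$, and replace $w$ by $w'$. Positivity of maximal minors is an open condition, so the new vectors span the column space of a positive matrix. This space contains $W_0$ and $w'$. The first paragraph then gives $Q(w')\geq0$, a contradiction.

The vectors $w^1,\dots,w^k$ span a complement of $W_0$ in $W$. Hence the matrix $(Q(w^a,w^b))$ is positive definite, and Lemma~\ref{lem:det} completes the proof.
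\end{proof}

\begin{thebibliography}{99}

\bibitem{ABL} N.~Arkani-Hamed, Y.~Bai and T.~Lam. Positive geometries and canonical forms. \emph{J. High Energy Phys.} 2017(11):039.

\bibitem{AHT} N.~Arkani-Hamed, A.~Hodges and J.~Trnka. Positive amplitudes in the amplituhedron. \emph{J. High Energy Phys.} 2015(8):030.

\bibitem{AHTT} N.~Arkani-Hamed, H.~Thomas and J.~Trnka. Unwinding the amplituhedron in binary. \emph{J. High Energy Phys.} 2018(1):016.

\bibitem{AT} N.~Arkani-Hamed and J.~Trnka. The amplituhedron. \emph{J. High Energy Phys.} 2014(10):030.

\bibitem{BH} H.~Bao and X.~He. The $m=2$ amplituhedron. arXiv:1909.06015, 2019.

\bibitem{BG} C.~Bavard and \'E.~Ghys. Polygones du plan et poly\`edres hyperboliques. \emph{Geom. Dedicata} 43, 1992.

\bibitem{BK} A.~M.~Bloch and S.~N.~Karp. On two notions of total positivity for partial flag varieties. \emph{Adv. Math.} 414, 2023.

\bibitem{CFGSZ} Z.~Chen, Y.~Fei, J.~Gao, Y.~Sun and Y.~Zhang. Characterizing positroid quotients of uniform matroids. arXiv preprint, 2023.

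\bibitem{ELT} C.~Even-Zohar, T.~Lakrec and R.~J.~Tessler. The amplituhedron BCFW triangulation. \emph{Invent. Math.} 239, 2025.

\bibitem{FZ} S.~Fomin and A.~Zelevinsky. Total positivity: tests and parametrizations. \emph{Math. Intelligencer} 22, 2000.

\bibitem{GKL} P.~Galashin, S.~N.~Karp and T.~Lam. The totally nonnegative Grassmannian is a ball. \emph{Adv. Math.} 397, 2022.

\bibitem{GK} F.~R.~Gantmacher and M.~G.~Krein. \emph{Oscillation matrices and kernels and small vibrations of mechanical systems}. AMS Chelsea, revised edition, 2002.

\bibitem{Karp} S.~N.~Karp. Sign variation, the Grassmannian, and total positivity. \emph{J. Combin. Theory Ser. A} 145, 2017.

\bibitem{KPS1} J.~Koefler, D.~Pavlov and R.~Sinn. Positive genus pairs from amplituhedra. arXiv:2601.11142, 2026.

\bibitem{KPS2} J.~Koefler, D.~Pavlov and R.~Sinn. The $m=2$ amplituhedron is a positive geometry. arXiv:2610.27903, 2026.

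\bibitem{MM} Y.~Martinez-Maure. Indice d'un h\'erisson: \'etude et applications. \emph{Publ. Mat.} 44, 2000.

\bibitem{MP} E.~Mazzucchelli and E.~Pratt. Exterior cyclic polytopes and convexity of amplituhedra. arXiv:2507.17620, 2025.

\bibitem{OX} S.~Oh and D.~Xiang. The facets of the matroid polytope and the independent set polytope of a positroid. arXiv preprint, 2017.

\bibitem{PSBW} M.~Parisi, M.~Sherman-Bennett and L.~Williams. The $m=2$ amplituhedron and the hypersimplex: signs, clusters, tilings, Eulerian numbers. \emph{Commun. Amer. Math. Soc.} 3, 2023.

\bibitem{RST} K.~Ranestad, R.~Sinn and S.~Telen. Adjoints and canonical forms of tree amplituhedra. \emph{Math. Scand.} 130, 2024.

\end{thebibliography}

\end{document}
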